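# Exact controllability of wave equations with Lipschitz nonlinearities in the velocity and the gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Lu and Zhou proved null controllability of $y_{tt}-\Delta y+f(y_t)=\chi u$ for $H^2\times H^1$ data, when $f$ is strongly monotone and close to a linear function. We prove global exact controllability in the energy space for every globally Lipschitz $f(t,x,y,y_t,\nabla y)$, under a convexity condition that contains the classical multiplier condition. In these geometries this answers a question of X. Zhang. Under the geometric control condition alone, we extend the Cui–Lu–Zhou theorem to the energy space and to arbitrary targets, with a weaker closeness hypothesis. Under that condition alone, closeness cannot be dropped, even for smooth, time-independent, strongly monotone dampings $f(x,y_t)$.

## 1. Introduction

### 1.1 Setting

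Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain, $\omega\subset\Omega$ a nonempty open set, and $T>0$. Put
$$Q=(0,T)\times\Omega,\qquad Q_\omega=(0,T)\times\omega,\qquad K=\overline{\Omega\setminus\omega}.$$
The symbols $\Delta,\nabla,dx$ and the outer normal $\nu$ refer to a smooth Riemannian metric $g$ on $\mathbb R^n$, for instance the Euclidean one. Gradients are written in a fixed smooth orthonormal frame $e_1,\dots,e_n$. Write
$$\Box=\partial_t^2-\Delta,\qquad \partial y=(y_t,\nabla y),\qquad Jy=(y,y_t,\nabla y).$$

The energy space is $\mathcal E=H_0^1\times L^2$, and $\mathcal E_1=(H^2\cap H_0^1)\times H_0^1$. Their Hilbert norms are
$$|(y^0,y^1)|_0^2=\int_\Omega|\nabla y^0|^2+|y^1|^2,\qquad |(y^0,y^1)|_1^2=\int_\Omega|\Delta y^0|^2+|\nabla y^1|^2 .$$
States are denoted by capitals, as in $Y=(y,y_t)$, and $\|\cdot\|$ is the space-time $L^2$ norm. All waves satisfy the Dirichlet condition.

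Fix a measurable function $\chi$ on $\Omega$ with $1_\omega\le\chi\le1$, for instance $\chi=1_\omega$. We study
$$\Box y+f(t,x,Jy)=\chi u\ \text{ in }Q,\qquad Y(0)=Y_0. \tag{1}$$
Call $f(t,x,\xi)$ *$L$-admissible* if it is measurable in $(t,x)$, $L$-Lipschitz in $\xi\in\mathbb R^{n+2}$, and $f(\cdot,\cdot,0)\in L^2(Q)$. Then, for $Y_0\in\mathcal E$ and $u\in L^2(Q)$, problem (1) has a unique solution $Y\in C([0,T];\mathcal E)$.

We use two standard facts about finite-energy waves with $L^2$ sources. If $|\Box w|\le L|Jw|+|h|$, Gronwall's lemma gives
$$|W(t)|_0\le e^{C(1+L)}\big(|W(s)|_0+\|h\|\big),\qquad s,t\in[0,T]. \tag{2}$$
The polarized energy identity is
$$\big[(Y,Z)_0\big]_{t=0}^{t=T}=\int_Q(\Box y)z_t+(\Box z)y_t. \tag{3}$$

The pair $(\omega,T)$ satisfies the *geometric control condition* (GCC) if no generalized ray stays in $K$ throughout $[0,T]$. For $c>0$, let $D_c$ be the best constant in
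$$|V(T)|_0^2\le 2D_c\int_{Q_\omega}v_t^2\qquad\text{whenever }\ \Box v-cv_t=0. \tag{4}$$
Under GCC, $D_c<\infty$ by the theorem of Bardos, Lebeau and Rauch [3].

### 1.2 Previous results

For nonlinearities $f(y)$, global exact controllability is known in multiplier-type geometries for Lipschitz and slightly superlinear $f$; see [4–8]. These results exploit the fact that $f(y)$ is a compact perturbation of the wave equation. The term $f(y_t)$ is not compact.

X. Zhang [2, Remark 7.2] asked whether exact controllability holds in $\mathcal E$ for globally Lipschitz $f(y_t)$. Small Lipschitz constants can be treated by perturbation, and for $n=1$ one can exchange the roles of $t$ and $x$, as in [15]. In general dimension, the best result I know is the following.

**Theorem (Cui–Lu–Zhou [1, Theorem 1.1]).** *Assume GCC, with $g$ Euclidean and $\chi\in C^2(\overline\Omega)$. Let $f=f(y_t)$ satisfy $f(0)=0$ and have all its difference quotients in $[\ell,L]$, where $\ell>0$ and*
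$$(L/\ell-1)^2<L/(2D). \tag{5}$$
*Then every $Y_0\in\mathcal E_1$ can be steered to $0$ by a control with $\|u\|_{L^2(0,T;H^1(\omega))}\le C|Y_0|_1$.*

Here $D$ is an observability constant. Their proof uses (4) with $c=L$ and this constant, so $D\ge D_L$. The authors leave the case of data in $\mathcal E$ open, and they expect that (5) can be improved under other geometric conditions.

Two recent papers are related. L. Zhang and X. Li [9] treat Schrödinger equations with arbitrary Lipschitz $f(y)$ under a convexity condition, by a weighted contraction. Liao, Lü and Zhang [10] show that GCC does not imply controllability of linear waves with a smooth time-dependent potential. Neither result covers nonlinearities involving derivatives.

### 1.3 New results

Let $m=-dt^2+g$. A vector $X\ne0$ is *null* if $m(X,X)=0$. We write $\psi''$ for the space-time Hessian.

**Condition (NC).** There is $\psi\in C^\infty(\mathbb R^{1+n})$ such that:

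1. $\psi''(X,X)>0$ for all null vectors $X$ at points of $[0,T]\times K$;
2. $\partial_\nu\psi\le0$ on $[0,T]\times(K\cap\partial\Omega)$;
3. on $K$ we have $\psi(0,\cdot)<0$, $\psi(T,\cdot)<0$, and $\psi(t_0,\cdot)>0$ for some $t_0\in(0,T)$.

This is a form of Hörmander's pseudoconvexity [12]. It is imposed only on the uncontrolled set, and $\psi$ may have critical points.

**Theorem 1.** *Assume (NC). There is a constant $C$, depending only on $\Omega,g,\omega,T$, with the following property. For every $L\geq 0$, every $L$-admissible $f$ and all $Y_0,Y_1\in\mathcal E$, there is $u\in L^2(Q)$ such that the solution of (1) satisfies $Y(T)=Y_1$, and*
$$\|u\|\le e^{C(1+L^2)}\big(|Y_0|_0+|Y_1|_0+\|f(\cdot,\cdot,0)\|\big).$$

No monotonicity, smallness or differentiability of $f$ is required. Smooth elliptic operators $\sum\partial_i(a_{ij}\partial_j)$ are included, since they differ from a Laplace–Beltrami operator by a first-order term that can be put into $f$.

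**Corollary 2.** *For Euclidean $g$, Theorem 1 applies in each of these cases.*

* *(a) For some $x_0\in\mathbb R^n$, $\omega$ contains the intersection of $\Omega$ with a neighbourhood of $\{x\in\partial\Omega:(x-x_0)\cdot\nu>0\}$, and $T>2\max_K|x-x_0|$.*
* *(b) $n=1$ and $(\omega,T)$ satisfies GCC.*
* *(c) $K\subset\Omega$ is convex and centrally symmetric, and $(\omega,T)$ satisfies GCC.*
* *(d) $\Omega$ is a disc, $\omega$ contains the intersection of $\Omega$ with a neighbourhood of a closed radius, and $T$ is large.*

Case (a) is the classical multiplier geometry. Geometry (d) is treated for linear equations with potentials in [10].

The next theorem assumes only GCC.

**Theorem 3.** *Assume GCC. Let $f=f(t,x,y_t)$ be admissible, with difference quotients in $[\ell,L]$, where $\ell>0$. Suppose that for some $c\in[\ell,L]$,*
$$\kappa:=\frac{\max(L-c,\;c-\ell)}{\ell}\sqrt{\frac{D_c}{c}}<1. \tag{6}$$
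*Then every $Y_0\in\mathcal E$ can be steered to every $Y_1\in\mathcal E$ in time $T$, with*
$$\|u\|\le C\big(|Y_0|_0+|Y_1|_0+\|f(\cdot,\cdot,0)\|\big).$$
*If moreover $f=f(y_t)$, $f(0)=0$, $\chi$ is Lipschitz and $Y_0,Y_1\in\mathcal E_1$, the same control satisfies*
$$\|u\|_{C([0,T];H_0^1)}\le C\big(|Y_0|_1+|Y_1|_1\big).$$

For $c=L$, condition (6) reads $(L/\ell-1)^2<L/D_L$, which is weaker than (5). So Theorem 3 contains the Cui–Lu–Zhou theorem and settles the energy-space case that they left open.

**Theorem 4.** *Let $n\ge3$, let $g$ be Euclidean, and let $0<\ell<L$. There are a smooth bounded convex domain $\Omega$, an open set $\omega$ satisfying GCC for all large $T$, and a function $f\in C^\infty(\overline\Omega\times\mathbb R)$ with*
$$f(x,0)=0,\qquad \ell\le\partial_sf(x,s)\le L,$$
*such that the following holds. For the equation $\Box y+f(x,y_t)=1_\omega u$, the initial states that can be steered to $0$ in some finite time by an $L^2$ control form a meagre subset of $\mathcal E$.*

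Thus (6) cannot be deleted from Theorem 3, and (NC) cannot be replaced by GCC in Theorem 1. Unlike the example of [10], this one is autonomous and dissipative.

I do not settle the case where $f=f(y_t)$ is independent of $x$, GCC holds, and both (6) and (NC) fail. The local quasilinear and fully nonlinear results of [1] are not considered here.

## 2. From linear to nonlinear controllability without compactness

For $b\in L^\infty(Q)^{n+2}$, define $\mathcal L_b:L^2(Q)\to\mathcal E$ by $\mathcal L_bh=W(T)$, where
$$\Box w+b\cdot Jw=h,\qquad W(0)=0.$$
For fixed $f$ and $Y_0$, let $F(u)=Y(T)$ be the endpoint map of (1). It is Lipschitz by (2).

**Proposition 5.** *Let $\mathcal B\subset\mathbb R^{n+2}$ be compact and convex. Suppose that, for every measurable $b:Q\to\mathcal B$ and every $Z\in\mathcal E$, there is $v$ with*
$$\mathcal L_b(\chi v)=Z,\qquad \|v\|\le M|Z|_0.$$
*Let $f$ be admissible with $\nabla_\xi f\in\mathcal B$ almost everywhere. Then, for all $M'>M$, $u_0\in L^2(Q)$ and $Y_1\in\mathcal E$, there is $u$ with*
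$$F(u)=Y_1,\qquad \|u-u_0\|\le M'|F(u_0)-Y_1|_0 .$$

Linear functions belong to this class. So, in any geometry, the nonlinear class and the linear class have the same optimal uniform control cost.

Lasiecka and Triggiani [5] used a global inversion theorem for $f(y)$. Here $F$ need not be Fréchet differentiable, even for smooth $f$. We use instead Ekeland's argument for Gâteaux differentiable maps [11].

*Proof.* Let $L=\max_{\mathcal B}|\xi|$. We omit the arguments $(t,x)$ of $f$.

**Step 1: $f$ is $C^1$ in $\xi$.** Let $y$ and $y_\varepsilon$ correspond to the controls $u$ and $u+\varepsilon v$. Put $b=\nabla_\xi f(Jy)$, and let $w$ solve $\Box w+b\cdot Jw=\chi v$ with zero data. Then $r_\varepsilon=(y_\varepsilon-y)/\varepsilon-w$ has zero data and satisfies $|\Box r_\varepsilon|\le L|Jr_\varepsilon|+|h_\varepsilon|$, where
$$h_\varepsilon=\frac{f(Jy+\varepsilon Jw)-f(Jy)}{\varepsilon}-b\cdot Jw .$$
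We have $h_\varepsilon\to0$ pointwise and $|h_\varepsilon|\le2L|Jw|$. Dominated convergence and (2) give
$$F(u+\varepsilon v)=F(u)+\varepsilon\mathcal L_b(\chi v)+o(\varepsilon). \tag{7}$$

Apply Ekeland's variational principle to the continuous nonnegative function $\Theta(u)=|F(u)-Y_1|_0$ on $L^2(Q)$. It gives $u$ such that
$$\Theta(u)+\frac{\|u-u_0\|}{M'}\le\Theta(u_0),\qquad \Theta(u')\ge\Theta(u)-\frac{\|u'-u\|}{M'}\quad\text{for all }u'.$$
Let $Z=Y_1-F(u)$, and choose $v$ as in the hypothesis, for the coefficient $b$ associated with $u$. By (7), $\Theta(u+\varepsilon v)=(1-\varepsilon)|Z|_0+o(\varepsilon)$. The second inequality now gives $|Z|_0\le (M/M')|Z|_0$, so $Z=0$. The first inequality gives the bound on $u-u_0$.

**Step 2: general $f$.** We may assume $F(u_0)\ne Y_1$. Fix $M''\in(M,M')$ and $\varepsilon>0$. Let $f_j$ be a mollification of $f$ in $\xi$ at scale $2^{-j}\varepsilon$. Then $\nabla_\xi f_j\in\mathcal B$ and $|f_j-f|\le L2^{-j}\varepsilon$. By (2), the corresponding endpoint maps satisfy
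$$\sup_u|F_j(u)-F(u)|_0\le C2^{-j}\varepsilon .$$
By Step 1, choose successively $u_j$, $j\ge1$, with
$$F_j(u_j)=Y_1,\qquad \|u_j-u_{j-1}\|\le M''|F_j(u_{j-1})-Y_1|_0.$$
For $j\ge2$ the right side is $O(2^{-j}\varepsilon)$. Hence $u_j$ converges to some $u$ with $F(u)=Y_1$ and
$$\|u-u_0\|\le M''|F(u_0)-Y_1|_0+C\varepsilon.$$
Take $\varepsilon$ small. ∎

## 3. Proof of Theorem 1

We need an $L^2$ observability estimate that is uniform over bounded measurable first-order coefficients. Carleman estimates at this level of regularity appear in [6, 7]. We prove the version that we need.

Let $\mathcal D=C_c^\infty(\mathbb R;H^2\cap H_0^1)$ and $\Sigma=\mathbb R\times\partial\Omega$. Lengths of vectors are measured with $dt^2+g$. For a weight $\varphi$, put $\|h\|_\lambda=\|e^{\lambda\varphi}h\|$. Unmarked integrals in this section are over $\mathbb R\times\Omega$.

### 3.1 The classical Carleman estimate

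**Lemma 6.** *Let $A\subset\mathbb R\times\overline\Omega$ be compact and $\psi\in C_c^\infty(\mathbb R^{1+n})$. Assume that on $A$ we have $d\psi\ne0$ and $\psi''>0$ on null vectors, and that $\partial_\nu\psi<0$ on $A\cap\Sigma$. Then $A$ has a bounded open neighbourhood $U$ such that, for every large $\sigma$, the weight $\varphi=e^{\sigma\psi}-1$ satisfies*
$$\lambda\|\partial z\|_\lambda^2+\lambda^3\|z\|_\lambda^2\le C\|\Box z\|_\lambda^2 \tag{8}$$
*for all large $\lambda$ and all $z\in\mathcal D$ supported in $U$.*

*Proof.* Finsler's lemma [13] says that a quadratic form which is positive on the nonzero zeros of a second form becomes positive definite after adding a suitable multiple of the second. With a partition of unity, we obtain $U$, a smooth function $\alpha$ and $c_0>0$ such that on $U$
$$\psi''(X,X)-\alpha\, m(X,X)\ge c_0|X|^2\ \text{ for all }X,\qquad |d\psi|\ge c_0,$$
and $\partial_\nu\psi\le0$ on $U\cap\Sigma$.

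Let $v=e^{\lambda\varphi}z$, $P=-\Box$ and $\varrho=\sigma e^{\sigma\psi}$. Let $V,N,N_0$ be the $m$-gradients of $v,\varphi,\psi$. Put $\gamma=P\varphi-2\varrho\alpha$ and
$$S_1v=Pv+\lambda^2m(N,N)v,\qquad S_2v=-\lambda(2Nv+\gamma v).$$
Then $e^{\lambda\varphi}Pz=S_1v+S_2v-2\lambda\varrho\alpha v$. Since $v=0$ on $\Sigma$, integration by parts gives
$$\begin{aligned}
-2\int Pv\,Nv&=\int\big(2\varphi''(V,V)-P\varphi\; m(V,V)\big)-\int_\Sigma\partial_\nu\varphi\,|\partial_\nu v|^2,\\
-\int Pv\,\gamma v&=\int\big(\gamma\, m(V,V)-\tfrac12(P\gamma)v^2\big),\\
-\int m(N,N)\,v\,(2Nv+\gamma v)&=\int\big(2\varphi''(N,N)+(P\varphi-\gamma)\,m(N,N)\big)v^2 .
\end{aligned}$$
The boundary contribution is nonnegative, so
$$\int S_1v\,S_2v\ge2\lambda\int\big[\varphi''(V,V)-\varrho\alpha\, m(V,V)\big]+2\lambda^3\int\big[\varphi''(N,N)+\varrho\alpha\, m(N,N)\big]v^2-C\lambda\|v\|^2 .$$

We have $\varphi''=\varrho(\psi''+\sigma\,d\psi\otimes d\psi)$ and $N=\varrho N_0$. The first bracket is therefore at least $c_0\varrho|\partial v|^2$. With $q=m(N_0,N_0)$, the second is at least
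$$\varrho^3\big(c_0^3+2\alpha q+\sigma q^2\big)\ge\varrho^3\big(c_0^3-\alpha^2/\sigma\big),$$
which has a positive lower bound on $U$ for large $\sigma$.

Finally,
$$4\int S_1v\,S_2v\le\|S_1v+S_2v\|^2\le2\|\Box z\|_\lambda^2+C\lambda^2\|v\|^2.$$
For large $\lambda$ we get $\lambda\|\partial v\|^2+\lambda^3\|v\|^2\le C\|\Box z\|_\lambda^2$, which implies (8). ∎

### 3.2 Lowering the regularity

**Lemma 7.** *Let $U,\varphi$ be as in Lemma 6, and let $E\subset U$ be compact. Suppose that $p\in L^2(\mathbb R\times\Omega)$ and $G\in L^2(\mathbb R\times\Omega)^{n+2}$ are supported in $E$ and satisfy*
$$\int p\,\Box w=\int G\cdot Jw\qquad\text{for all }w\in\mathcal D. \tag{9}$$
*Then $\lambda\|p\|_\lambda^2\le C\|G\|_\lambda^2$ for $\lambda\ge\lambda_0$, with $C$ and $\lambda_0$ independent of $p,G$.*

*Proof.* After mollifying in $t$ and slightly enlarging $E$, we may assume that $p$ and $G$ are smooth in $t$ with values in $L^2$. Put $\beta=1+\sup|\partial\varphi|$ and $\mu=2\beta\lambda$.

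**Step 1: removing the spatial derivatives from the source.** Let $r\in H_0^1(\mathbb R\times\Omega)$ solve the elliptic problem
$$\int\big(\partial r\cdot\partial w+\mu^2rw\big)=\int G\cdot Jw\qquad\text{for all }w\in H_0^1(\mathbb R\times\Omega).$$
Test with $w=e^{2\lambda\varphi}r$. The cross term on the left is at most $\mu\|r\|_\lambda\|\partial r\|_\lambda$ in absolute value, so
$$\|\partial r\|_\lambda+\mu\|r\|_\lambda\le C\|G\|_\lambda. \tag{10}$$
By translation invariance, $r$ is smooth in $t$ with values in $H^1_0(\Omega)$. From (9),
$$\int(p-r)\,\Box w=\int(\mu^2r-2r_{tt})\,w,\qquad w\in\mathcal D .$$
Thus $p-r=(-\Delta)^{-1}\big(\mu^2r-2r_{tt}-(p-r)_{tt}\big)$ is smooth in $t$ with values in $H^2\cap H_0^1$.

Choose $\eta\in C_c^\infty(U)$ equal to $1$ near $E$, and set $\tilde p=\eta(p-r)=p-\eta r\in\mathcal D$. Then $\Box\tilde p=\partial_th_1+h_0$, where
$$h_1=-2\eta r_t,\qquad h_0=2\eta_tr_t+\mu^2\eta r-[\Box,\eta]r .$$
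By (10),
$$\|h_1\|_\lambda+\lambda^{-1}\|h_0\|_\lambda\le C\|G\|_\lambda. \tag{11}$$

**Step 2: integrating in time.** Define
$$\mathcal Ih(t)=\int_0^{1/\lambda}e^{-\mu s}h(t-s)\,ds .$$
Since $\|h(\cdot-s)\|_\lambda\le e^{\beta\lambda s}\|h\|_\lambda$ for $s\ge0$, we have $\mu\|\mathcal Ih\|_\lambda\le2\|h\|_\lambda$. Moreover,
$$(\partial_t+\mu)\mathcal Ih=h-e^{-2\beta}h(\cdot-1/\lambda),$$
and the last term has weighted norm at most $e^{-\beta}\|h\|_\lambda\le\frac12\|h\|_\lambda$. Hence
$$\tfrac12\|h\|_\lambda\le\|\partial_t\mathcal Ih\|_\lambda+\mu\|\mathcal Ih\|_\lambda\le6\|h\|_\lambda. \tag{12}$$

For large $\lambda$, the function $z=\mathcal I\tilde p\in\mathcal D$ is supported in $U$. It satisfies $\Box z=\partial_t\mathcal Ih_1+\mathcal Ih_0$, so $\|\Box z\|_\lambda\le C\|G\|_\lambda$ by (11) and (12). Now (12) and (8) give
$$\lambda\|\tilde p\|_\lambda^2\le C\big(\lambda\|z_t\|_\lambda^2+\lambda^3\|z\|_\lambda^2\big)\le C\|G\|_\lambda^2 .$$
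Since $p=\tilde p+\eta r$, estimate (10) completes the proof. ∎

### 3.3 Uniform observability

**Proposition 8.** *Assume (NC). If $|b|\le L$, $Z\in\mathcal E$ and $p=\mathcal L_b^*Z$, then*
$$|Z|_0\le e^{C(1+L^2)}\|p\|_{L^2(Q_\omega)} .$$

*Proof.* **Step 1: two weights without critical points.** We may take $\psi$ compactly supported. Adding a small multiple of a function with normal derivative $-1$ makes the inequality in (NC2) strict and preserves (NC1) and (NC3).

Let $X=\partial_t+e_1$, a null vector field, and put
$$\psi_\pm=\psi\pm\varepsilon X\psi,\qquad A_\pm=\{\pm X\psi\ge0\}\cap([0,T]\times K).$$
For small $\varepsilon>0$, both $\psi_\pm$ satisfy (NC) with strict inequalities and the same $t_0$.

Suppose that $d\psi_\pm=0$ at a point of $[0,T]\times K$. There $|d\psi|=O(\varepsilon)$, so $X(X\psi)=\psi''(X,X)+O(\varepsilon)>0$. The equation $X\psi_\pm=0$ then gives $\pm X\psi=-\varepsilon X(X\psi)<0$. Hence $d\psi_\pm\ne0$ on $A_\pm$.

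Lemma 6, with a common $\sigma$, gives weights $\varphi_\pm=e^{\sigma\psi_\pm}-1$ and neighbourhoods $U_\pm$ of $A_\pm$. Let $\Phi=\max(\varphi_+,\varphi_-)$, so that $\Phi=\varphi_\pm$ on $A_\pm$. By (NC3), there are $\tau,\delta>0$ and an open interval $I\subset[\tau,T-\tau]$ such that
$$\Phi\ge0\ \text{ on }I\times K,\qquad \Phi\le-\delta\ \text{ on }\big([0,\tau]\cup[T-\tau,T]\big)\times K. \tag{13}$$

**Step 2: absorbing the lower-order terms.** If $w\in\mathcal D$ is supported in $0<t<T$, then $\mathcal L_b(\Box w+b\cdot Jw)=0$. Therefore
$$\int_Qp\,(\Box w+b\cdot Jw)=0 .$$
Choose $\theta_\pm\in C_c^\infty(U_\pm\cap\{0<t<T\})$ equal to $1$ on $A_\pm\cap\{\tau\le t\le T-\tau\}$. Replacing $w$ by $\theta_\pm w$ shows that $\theta_\pm p$ satisfies (9), with $G$ supported in $\operatorname{supp}\theta_\pm$ and $|G|\le C(1+L)|p|$.

Apply Lemma 7 with each weight and add. With $K_\tau=[\tau,T-\tau]\times K$, this gives
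$$\lambda\int_{K_\tau}e^{2\lambda\Phi}p^2\le C_1(1+L)^2\int_Qe^{2\lambda\Phi}p^2 .$$
For $\lambda\ge\max(\lambda_0,2C_1(1+L)^2)$, it follows that
$$\int_{K_\tau}e^{2\lambda\Phi}p^2\le\int_{Q\setminus K_\tau}e^{2\lambda\Phi}p^2.$$
Since $\Omega\setminus K\subset\omega$, (13) yields
$$\|p\|_{L^2(I\times\Omega)}^2\le e^{-2\delta\lambda}\|p\|^2+e^{C\lambda}\|p\|_{L^2(Q_\omega)}^2. \tag{14}$$

**Step 3: energy estimates.** By (2), $\|p\|\le e^{C(1+L)}|Z|_0$.

Let $w$ solve $\Box w+b\cdot Jw=0$ with $W(T)=Z$. Let $\zeta(t)$ be smooth, equal to $0$ before $I$ and to $1$ after $I$. Then $h=(\Box+b\cdot J)(\zeta w)$ vanishes outside $I\times\Omega$, and
$$\mathcal L_bh=Z,\qquad \|h\|\le e^{C(1+L)}|Z|_0.$$
From $|Z|_0^2=\int_Qhp$ we get $|Z|_0\le e^{C(1+L)}\|p\|_{L^2(I\times\Omega)}$.

Insert both bounds into (14) and take $\lambda=C_2(1+L)^2$ with $C_2$ large. The first term on the right is absorbed, and the proposition follows. ∎

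**Proof of Theorem 1.** The adjoint of $v\mapsto\mathcal L_b(\chi v)$ is $Z\mapsto\chi\mathcal L_b^*Z$, which is bounded below by Proposition 8. Hence $v\mapsto\mathcal L_b(\chi v)$ has a right inverse of norm at most $e^{C(1+L^2)}$ whenever $|b|\le L$. Apply Proposition 5 with $\mathcal B=\{|\xi|\le L\}$ and $u_0=0$, and bound $F(0)$ by (2). ∎

### 3.4 Proof of Corollary 2

Suppose that a smooth function $d(x)$ satisfies
$$\nabla^2d\ge2g\ \text{ and }\ 0\le d<T^2/4\ \text{ on }K,\qquad \partial_\nu d\le0\ \text{ on }K\cap\partial\Omega .$$
Then $\psi=d+\varepsilon-(1-\varepsilon)(t-T/2)^2$ satisfies (NC) for small $\varepsilon>0$. We exhibit $d$ in each case.

(a) Take $d=|x-x_0|^2$.

(b) By GCC, components of $K$ have length less than $T$, and less than $T/2$ if they contain an endpoint of $\Omega$. By compactness, $K$ splits into finitely many disjoint compact pieces with the same bounds on their diameters, none containing both endpoints. Near each piece take $d=(x-x_j)^2$. Here $x_j$ is the endpoint of $\Omega$ in that piece if there is one, and the midpoint of the piece otherwise.

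(c) GCC gives $T>\operatorname{diam}K=2\max_K|x-x_0|$, where $x_0$ is the centre of $K$. Take $d=|x-x_0|^2$.

(d) Polar coordinates $(r,\theta)$ are smooth and single-valued near $K$. Put $\rho=\theta+\varepsilon/(2r^2)$ with $0<\varepsilon<\min_Kr^2$. Along a straight line, $\dot\rho=0$ implies $\dot r\neq0$ and
$$\ddot\rho=\dot r^2(\varepsilon r^{-4}-\varepsilon^3r^{-8})>0.$$
Also $\partial_r\rho<0$. So $d=Ce^{N\rho}$ works if $N$, then $C$, then $T$ are chosen large. ∎

## 4. Proof of Theorem 3

As in [1], we look for a control of the form $u=v_t$ with $\Box v-cv_t=0$. Write $D=D_c$ and $\delta=\max(L-c,c-\ell)$.

**Step 1: the linear control operator.** For $V\in\mathcal E$, let $v$ solve $\Box v-cv_t=0$ with final state $V$. Let $\mathcal GV$ be the final state of the solution of $\Box w+cw_t=\chi v_t$ with zero initial data. By (3) and (4),
$$(\mathcal GV,V)_0=\int_Q\chi v_t^2\ge\frac{|V|_0^2}{2D}. \tag{15}$$
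So $\mathcal G$ is invertible on $\mathcal E$, with $\|\mathcal G^{-1}\|\le2D$. For $Z\in\mathcal E$, set $\mathcal CZ=v_t$, where $V=\mathcal G^{-1}Z$. Since $\chi^2\le\chi$,
$$\|\chi\,\mathcal CZ\|\le\sqrt{2D}\,|Z|_0. \tag{16}$$
The energy identity and Young's inequality also show that
$$\Box r+cr_t=h\quad\Longrightarrow\quad|R(T)|_0\le|R(0)|_0+\|h\|/\sqrt{2c}. \tag{17}$$

**Step 2: contraction.** Let $y$ solve (1) with $u=\mathcal CZ$. Then $Y(T)=Z+\mathcal N(Z)$, where $\mathcal N(Z)$ is the final state of
$$\Box r+cr_t=cy_t-f(t,x,y_t),\qquad R(0)=Y_0 .$$
Let $y'$ correspond to $Z'$. The energy identity for $y-y'$ and strong monotonicity give
$$\ell\|y_t-y'_t\|\le\|\chi\,\mathcal C(Z-Z')\|.$$
The map $s\mapsto cs-f(t,x,s)$ is $\delta$-Lipschitz. So (16) and (17) give
$$|\mathcal N(Z)-\mathcal N(Z')|_0\le\frac{\delta}{\sqrt{2c}}\,\frac{\sqrt{2D}}{\ell}\,|Z-Z'|_0=\kappa|Z-Z'|_0 .$$
The iteration $Z_0=0$, $Z_{j+1}=Y_1-\mathcal N(Z_j)$ therefore converges in $\mathcal E$ to some $Z_*$, and
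$$|Z_j|_0\le\frac{|Y_1-\mathcal N(0)|_0}{1-\kappa}. \tag{18}$$
The control $u=\mathcal CZ_*$ steers $Y_0$ to $Y_1$ and satisfies the first bound of the theorem.

**Step 3: the operator $\mathcal C$ on $\mathcal E_1$.** Now assume the additional hypotheses. Multiplication by $\chi$ preserves $H_0^1$, so $\mathcal G$ is bounded on $\mathcal E_1$. Let $V\in\mathcal E_1$, and let $\mathcal O$ denote terms bounded by $C|V|_1|V|_0$.

The function $p=v_t$ is a finite-energy solution of $\Box p-cp_t=0$, and its final state has squared norm $|V|_1^2+\mathcal O$. Multiplying its equation by $\chi p$ gives
$$\int_Q\chi p_t^2=\int_Q\chi|\nabla p|^2+\mathcal O.$$
Identity (3), applied to $(-\Delta)^{1/2}w$ and $(-\Delta)^{1/2}v$, gives
$$q:=(\mathcal GV,V)_1=\int_Q\nabla(\chi p)\cdot\nabla p=\int_Q\chi|\nabla p|^2+\mathcal O .$$
Applying (4) to $p$, and using $\chi^2\le\chi$, we obtain
$$|V|_1^2\le2Dq+\mathcal O,\qquad \|\nabla(\chi p)\|^2\le q+\mathcal O. \tag{19}$$

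By (15) and (19), $\mathcal G$ is coercive for the inner product $(\cdot,\cdot)_1+N(\cdot,\cdot)_0$ when $N$ is large. Hence $\mathcal G$ is invertible on $\mathcal E_1$, and $\mathcal C:\mathcal E_1\to C([0,T];H_0^1)$ is bounded.

With $Z=\mathcal GV$, we have $|\mathcal O|\le C|Z|_1|Z|_0$ and
$$q\le D|Z|_1^2+\frac{|V|_1^2}{4D}\le D|Z|_1^2+\frac q2+\mathcal O.$$
Together with (19), this gives
$$\|\nabla(\chi\,\mathcal CZ)\|\le\sqrt{2D}\,|Z|_1+C|Z|_0. \tag{20}$$

**Step 4: regularity of the fixed point.** For $z\in H_0^1$, we have $f(z)\in H_0^1$ and $\nabla f(z)=a\nabla z$ with $\ell\le a\le L$. So if $Y_0,Z\in\mathcal E_1$, the Picard iterates for (1) with $u=\mathcal CZ$ are bounded in $C([0,T];\mathcal E_1)$. It follows that $f(y_t)\in L^\infty(0,T;H_0^1)$, and then $Y\in C([0,T];\mathcal E_1)$ by the linear theory.

The energy identity in $\mathcal E_1$ gives
$$\|\nabla y_t\|\le\ell^{-1}\|\nabla(\chi\,\mathcal CZ)\|+C|Y_0|_1 .$$
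Also $|\nabla(cy_t-f(y_t))|\le\delta|\nabla y_t|$. Apply (17) to $(-\Delta)^{1/2}r$ and use (20):
$$|\mathcal N(Z)|_1\le\kappa|Z|_1+C\big(|Z|_0+|Y_0|_1\big).$$
Since $\kappa<1$, this and (18) give $|Z_j|_1\le C(|Y_0|_1+|Y_1|_1)$ for all $j$. By weak compactness, the same bound holds for $Z_*$. Step 3 then gives the bound on $u=\mathcal CZ_*$. ∎

## 5. Proof of Theorem 4

Four beams are arranged as a pinwheel, so that each ends inside the next. At each junction, a bounded oscillating damping scatters the ending beam into the next one (Bragg scattering). This traps waves although no ray is trapped. Passing energy between oscillating solutions through a lower-order term is an idea familiar from counterexamples to unique continuation [14, 10].

**Step 1: geometry.** Let $\rho$ be a smooth, even, convex function on $\mathbb R$ that vanishes on $[-\frac52,\frac52]$ and is positive elsewhere. The domain
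$$\Omega=\Big\{x:\ \sum_i\rho(x_i)<\rho(\pi)\Big\}$$
is smooth, bounded and convex. Let $S\subset\mathbb R^2$ be the union of the four rectangles
$$[-\pi,2]\times[-2,-1],\quad[1,2]\times[-\pi,2],\quad[-2,\pi]\times[1,2],\quad[-2,-1]\times[-2,\pi].$$
It is invariant under rotation by $\pi/2$. Put $K=S\times[-1,1]^{n-2}$ and $\omega=\Omega\setminus K$. The set $K$ meets $\partial\Omega$ in four end faces, lying in $x_1=\pm\pi$ and $x_2=\pm\pi$. Near these faces $\partial\Omega$ is flat.

No segment in $K$ joins two different end faces. For opposite faces, its midpoint would project into $(-1,1)^2$, which misses $S$. For the adjacent faces $x_1=-\pi$ and $x_2=-\pi$, its midpoint would have $x_1<0$ and $x_2<-2$, again outside $S$. The other pairs follow by rotation.

A ray that stays in $K$ therefore reflects at most once. So GCC holds for $T>2\operatorname{diam}K$.

**Step 2: planar quasimodes.** Choose a smooth function $\alpha$ equal to $1$ on $(-\infty,1.3]$ and to $0$ on $[1.7,\infty)$. Choose $\beta\in C_c^\infty(1,2)$ equal to $1$ on $[1.2,1.8]$. On $[-\pi,\pi]^2$, the functions
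$$A=\alpha(x_1)\beta(-x_2)+\alpha(-x_1)\beta(x_2),\qquad B=\alpha(x_2)\beta(x_1)+\alpha(-x_2)\beta(-x_1)$$
are supported in $S$. Write $A_1=\partial_1A$ and $B_2=\partial_2B$. By construction,
$$B=1\ \text{ on }\operatorname{supp}A_1,\qquad A=1\ \text{ on }\operatorname{supp}B_2. \tag{21}$$

For a positive integer $k$, put $s_i=\sin kx_i$, $c_i=\cos kx_i$ and
$$U_k^0=As_1+iBs_2,\qquad b_k=-4A_1c_1s_2+4B_2s_1c_2 .$$
The functions $b_k$ are real, and $|b_k|\le b_*$ with $b_*$ independent of $k$. In the sup norm,
$$(-\Delta-k^2)U_k^0=-2k(A_1c_1+iB_2c_2)+O(1).$$
By (21) and the double-angle formulas,
$$ikb_kU_k^0=2k(A_1c_1+iB_2c_2)-2kW_k,$$
where
$$W_k=A_1c_1\cos2kx_2+BB_2s_1\sin2kx_2+i\big(AA_1s_2\sin2kx_1+B_2c_2\cos2kx_1\big).$$
Each oscillating factor in $W_k$ has frequency of length $\sqrt5\,k$, so $(-\Delta-k^2)W_k=4k^2W_k+O(k)$. Hence $U_k=U_k^0+W_k/(2k)$ satisfies
$$(-\Delta-k^2+ikb_k)U_k=O(1). \tag{22}$$

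The functions $U_k$ are uniformly bounded, are supported in $S$, and vanish on the four ends of $S$. Their $L^2$ norms are bounded below, because $U_k=\sin kx_1$ on $[-1,1]\times[-1.8,-1.2]$.

**Step 3: stacking in thin slabs.** For $j\ge1$, let $I_j=(4^{-j},2\cdot4^{-j})$. Choose $\theta_j(x_3,\dots,x_n)\in C_c^\infty(I_j\times(-1,1)^{n-3})$ with $L^2$ norm $1$. Choose $\eta_j\in C_c^\infty(I_j;[0,1])$ with $\eta_j(x_3)=1$ on $\operatorname{supp}\theta_j$.

Fix $c>b_*$ so large that $(c+b_*)/(c-b_*)\le L/\ell$. For integers $k_j$ to be chosen, put
$$a(x)=c+\sum_j\eta_j(x_3)\,b_{k_j}(x_1,x_2),\qquad z_j=k_j^{-1}e^{(c/2-ik_j)t}\,U_{k_j}\theta_j .$$
Each $z_j$ vanishes on $\partial\Omega$ and on $\omega$. With $k=k_j$, the residual $r_j=\Box z_j-a\,\partial_tz_j$ equals
$$k^{-1}e^{(c/2-ik)t}\Big[\theta_j(-\Delta-k^2+ikb_k)U_k-\Big(\frac{c^2}4+\frac{cb_k}2\Big)U_k\theta_j-U_k\Delta\theta_j\Big].$$
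By (22), we can choose $k_j$ so large that the first of the following bounds holds:
$$\|r_j(t)\|_{L^2(\Omega)}\le2^{-j}e^{ct/2},\qquad \|\partial_tz_j(t)\|_{L^1(\Omega)}\le C2^{-j}e^{ct/2}. \tag{23}$$
The second follows from the Cauchy–Schwarz inequality, since $|I_j|=4^{-j}$.

**Step 4: a smooth nonlinearity.** Choose smooth odd functions $h_j$ with $h_j=0$ on $[-j,j]$, $0\le h_j'\le1$, and $h_j'(s)=1$ for $|s|\ge j+1$. Set
$$f(x,s)=cs+\sum_j\eta_j(x_3)\,b_{k_j}(x_1,x_2)\,h_j(s).$$
For bounded $s$ the sum is finite, so $f$ is smooth. Clearly $f(x,0)=0$. Since the slabs are disjoint,
$$|\partial_sf-c|\le b_*,\qquad |f(x,s)-a(x)s|\le b_*(j+1)\ \text{ when }x_3\in I_j. \tag{24}$$

**Step 5: the obstruction.** Define bounded real-linear maps $\Lambda_j:\mathcal E\to\mathbb C$ by
$$\Lambda_j(y^0,y^1)=\int_\Omega\nabla y^0\cdot\nabla z_j(0)+y^1\,\partial_tz_j(0).$$
Their norms are bounded below, since $\|\partial_tz_j(0)\|_{L^2(\Omega)}\ge\|U_{k_j}\|_{L^2(S)}$.

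Suppose that $Y_0$ is steered to $0$ at some time $T$. Because $z_j=0$ on $\omega$, the control drops out of (3):
$$-\Lambda_j(Y_0)=\int_Q\big(ay_t-f(x,y_t)\big)\,\partial_tz_j+r_j\,y_t .$$
By (23) and (24),
$$|\Lambda_j(Y_0)|\le C_T\,2^{-j}\big(j+1+\|y_t\|\big).$$
So $Y_0$ belongs to the set $\{Y\in\mathcal E:\sup_j|j\Lambda_j(Y)|<\infty\}$, which does not depend on $T$. Since $\|j\Lambda_j\|\to\infty$, this set is meagre by the Banach–Steinhaus theorem.

Finally, let $\sigma=(c+b_*)/L$ and replace $y$ by $\sigma y(t/\sigma,x/\sigma)$. This dilates $\Omega$ and $\omega$, and replaces $f$ by $\sigma^{-1}f(x/\sigma,s)$, whose $s$-derivative lies in $[\ell,L]$. ∎

The same proof applies to the linear damping $a(x)y_t$, with $a\in L^\infty(\Omega)$ as in Step 3.

## References

1. Y. Cui, P. Lu, Y. Zhou, *Null controllability of damped nonlinear wave equation*, arXiv:2211.15449.
2. X. Zhang, *Remarks on the controllability of some quasilinear equations*, arXiv:0904.2427.
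3. C. Bardos, G. Lebeau, J. Rauch, *Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary*, SIAM J. Control Optim. 30 (1992), 1024–1065.
4. E. Zuazua, *Exact controllability for the semilinear wave equation*, J. Math. Pures Appl. 69 (1990), 1–31.
5. I. Lasiecka, R. Triggiani, *Exact controllability of semilinear abstract systems with application to waves and plates boundary control problems*, Appl. Math. Optim. 23 (1991), 109–154.
6. X. Fu, J. Yong, X. Zhang, *Exact controllability for multidimensional semilinear hyperbolic equations*, SIAM J. Control Optim. 46 (2007), 1578–1614.
7. T. Duyckaerts, X. Zhang, E. Zuazua, *On the optimality of the observability inequalities for parabolic and hyperbolic systems with potentials*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008), 1–41.
8. S. Claret, J. Lemoine, A. Münch, *On the exact boundary controllability of semilinear wave equations*, arXiv:2307.12780.
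9. L. Zhang, X. Li, *Global exact controllability for Schrödinger equations with Lipschitz and logarithmic nonlinearities*, arXiv:2610.27658.
10. Z. Liao, Q. Lü, X. Zhang, *Observability of wave equations with time- and space-dependent potentials: a counterexample under GCC and a positive criterion on the disk*, arXiv:2610.25327.
11. I. Ekeland, *An inverse function theorem in Fréchet spaces*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011), 91–105.
12. L. Hörmander, *The Analysis of Linear Partial Differential Operators IV*, Springer, 1985, Chapter 28.
13. P. Finsler, *Über das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen*, Comment. Math. Helv. 9 (1937), 188–192.
14. S. Alinhac, M. S. Baouendi, *A non uniqueness result for operators of principal type*, Math. Z. 220 (1995), 561–568.
15. M. Cirinà, *Boundary controllability of nonlinear hyperbolic systems*, SIAM J. Control 7 (1969), 198–212.
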